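\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\vv}{\mathbf v}
\newcommand{\nn}{\mathbf n}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

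\title{Hopf Bifurcation for Quasilinear Hyperbolic Systems:\\ Sharp Dissipativity Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study small time-periodic solutions of strictly hyperbolic systems
$$
\pa_tu+a(x,\la,u)\pa_xu+b(x,\la,u)=0,\quad x\in(0,1),
$$
with nonlinear boundary conditions. We prove a Hopf bifurcation theorem, including local uniqueness, smoothness and a formula for the bifurcation direction. This answers the question of Kmit and Recke about a quasilinear version of their semilinear theorem.

We also determine how much dissipativity is needed. Let $K$ be the linearized boundary matrix, weighted by the damping along the characteristics. For semilinear systems it suffices that $\det(e^{i\Theta}-K)\ne0$ for all real diagonal matrices $\Theta$. For quasilinear systems it suffices that $P-K^TPK$ is positive definite for some real diagonal matrix $P$. Both conditions are sharp: every matrix violating one of them occurs, bordered by zeros, in a smooth problem of the corresponding class which satisfies the usual spectral assumptions but has no Hopf branch. The two conditions differ for $6\times 6$ matrices.
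\end{abstract}

\section{Introduction}

\subsection{Problem and main results}

We look for solutions $u:[0,1]\times\R\to\R^n$ of the quasilinear system
\begin{equation}\label{pde}
\om\pa_tu+a(x,\la,u)\pa_xu+b(x,\la,u)=0,\quad x\in(0,1),
\end{equation}
which satisfy the boundary conditions
\begin{equation}\label{bc}
u^\inn(t)=r(\la,u^\out(t))
\end{equation}
and the periodicity condition
\begin{equation}\label{per}
u(x,t+2\pi)=u(x,t).
\end{equation}
Here $x_1,\dots,x_n\in\{0,1\}$ are fixed, $u_j^\inn(t):=u_j(x_j,t)$ and $u_j^\out(t):=u_j(1-x_j,t)$. The frequency $\om$ is unknown, and $\la\in\R$ is the bifurcation parameter. Solutions are understood to be $C^1$-smooth. The problem is called \emph{semilinear} if the matrix $a$ does not depend on $u$. We suppose that
\begin{gather}
a,\,b,\,r\ \text{are $C^\infty$-smooth},\qquad b(x,\la,0)=0,\qquad r(\la,0)=0,\label{smooth}\\
a(x,0,0)=\diag(a_j(x)),\quad a_j(x)\ne0,\quad a_j(x)\ne a_k(x)\quad\text{for $j\ne k$, $x\in[0,1]$}.\label{hyp}
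\end{gather}
No relation between $x_j$ and the sign of $a_j$ is required.

The linearization at $u=0$ leads to the eigenvalue problem
\begin{equation}\label{evp}
\mu v+a(x,\la,0)v'+\pa_ub(x,\la,0)v=0,\qquad v^\inn=\pa_ur(\la,0)v^\out.
\end{equation}
We impose the three usual assumptions of Hopf bifurcation. The first is that
\begin{equation}\label{simple}
\mu=i\ \text{is an algebraically simple eigenvalue of \eqref{evp} with $\la=0$}.
\end{equation}
Let $v^0$ be a corresponding eigenfunction with $\int_0^1|v^0|^2dx=1$, and let $\mu(\la)$ be the continuation of this eigenvalue. The second is the transversality condition
\begin{equation}\label{trans}
\Re\mu'(0)\ne0,
\end{equation}
and the third is the nonresonance condition
\begin{equation}\label{nonres}
\text{no number $ik$ with $k\in\Z\setminus\{\pm1\}$ is an eigenvalue of \eqref{evp} with $\la=0$}.
\end{equation}

Dissipativity will be expressed by the matrix
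$$
K:=GR,\qquad R:=\pa_ur(0,0),\qquad
G:=\diag\Big(\exp\Big(-\int_{x_j}^{1-x_j}\frac{\pa_{u_j}b_j(x,0,0)}{a_j(x)}\,dx\Big)\Big).
$$
We consider a torus condition and a Lyapunov condition:
\begin{gather}
\det(e^{i\Theta}-K)\ne0\ \text{ for all real diagonal matrices }\Theta,\tag{T}\label{T}\\
P-K^TPK\ \text{ is positive definite for some real diagonal matrix }P.\tag{L}\label{L}
\end{gather}
The entries of $P$ may have either sign. Condition \eqref{L} implies \eqref{T}, because $Ky=e^{i\Theta}y$ gives $y^*(P-K^TPK)y=0$.

\begin{thm}\label{thm:hopf}
Suppose \eqref{smooth}, \eqref{hyp} and \eqref{simple}--\eqref{nonres}. Suppose also that \eqref{L} holds, or that the problem is semilinear and \eqref{T} holds. Then there exist $\eps_0>0$ and $C^3$-functions $\hat u(\eps,x,t)$, $\hat\la(\eps)$, $\hat\om(\eps)$, defined for $|\eps|\le\eps_0$, with the following properties.

(i) {\rm Existence:} For $\eps\ne0$ the function $\hat u(\eps,\cdot,\cdot)$ is a nonstationary solution to \eqref{pde}--\eqref{per} with $\la=\hat\la(\eps)$ and $\om=\hat\om(\eps)$.

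(ii) {\rm Expansion:} We have $\hat u=\eps\Re(v^0(x)e^{it})+O(\eps^2)$, $\hat\la=O(\eps^2)$ and $\hat\om=1+O(\eps^2)$. The number $\hat\la''(0)$ is given by \eqref{direction} below.

(iii) {\rm Local uniqueness:} There is $\de>0$ such that every solution with $u\ne0$ and $|\la|+|\om-1|+\|u\|_{C^1}<\de$ is a time shift of one of the solutions in (i) with $\eps>0$. For semilinear problems $\|u\|_{C^1}$ can be replaced by $\|u\|_\infty$.

(iv) {\rm Smoothness:} For every $l$ there is $\eps_l>0$ such that $\hat u$, $\hat\la$, $\hat\om$ are $C^l$-smooth in all variables for $|\eps|\le\eps_l$. For semilinear problems they are $C^\infty$-smooth for $|\eps|\le\eps_0$.
\end{thm}

The second theorem is the converse. We write $K_*\oplus0$ for a matrix $K_*$ bordered by zero rows and columns. Bordering affects neither \eqref{T} nor \eqref{L}.

\begin{thm}\label{thm:sharp}
Let $K_*$ be a real $n\times n$ matrix which violates \eqref{L}. Then there is a problem \eqref{pde}--\eqref{per} with at most $n+3$ components, diagonal $a$, linear boundary conditions and $K=K_*\oplus0$, which satisfies \eqref{smooth}, \eqref{hyp}, \eqref{simple}--\eqref{nonres} and has the following property for some $\de>0$.

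(i) If $K_*$ violates \eqref{T}, then the problem is semilinear, and every solution with $|\la|+|\om-1|<\de$ is $L^2$-orthogonal to $v^0(x)e^{it}$.

(ii) If $K_*$ satisfies \eqref{T}, then $u=0$ is the only solution with $|\la|+|\om-1|+\|u\|_\infty<\de$.
\end{thm}

Thus the Hopf bifurcation theorem holds for all semilinear problems with $K=K_*\oplus0$ \emph{if and only if} $K_*$ satisfies \eqref{T}. It holds for all quasilinear problems with $K=K_*\oplus0$ \emph{if and only if} $K_*$ satisfies \eqref{L}. These statements concern classes of problems; an individual problem may have a Hopf branch without satisfying either condition. We do not treat higher space dimensions or the stability of the periodic solutions.

In Section \ref{sec:abs} we write the problem as an operator equation. Section \ref{sec:lin} contains the linear theory. Theorems \ref{thm:hopf} and \ref{thm:sharp} are proved in Sections \ref{sec:hopf} and \ref{sec:sharp}. The examples of Section \ref{sec:ex} show that case (ii) of Theorem \ref{thm:sharp} occurs, and that the bifurcating solutions of quasilinear problems need not be $C^\infty$-smooth. The appendix contains a lemma on finite solvable groups which is the key to Theorem \ref{thm:sharp}(ii).

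\subsection{Some remarks on related work}

The closest result is \cite[Theorem 1.2]{KR1} of Kmit and Recke. It concerns diagonal semilinear systems with linear reflection boundary conditions, and it gives a $C^2$-branch under a condition $R_0R_1<1$. In that setting $K$ consists of two off-diagonal blocks, whose absolute row sums are at most $R_0$ and $R_1$. Hence $|K|:=(|K_{jk}|)$ has spectral radius less than one, and there are positive vectors $\xi,\eta$ with $|K|\xi<\xi$ and $|K|^T\eta<\eta$. By the Cauchy--Schwarz inequality, \eqref{L} holds with $P=\diag(\eta_j/\xi_j)$. So the problems of \cite{KR1} are covered by Theorem \ref{thm:hopf}. (Our $\mu$ has the opposite sign, which does not affect the assumptions.) For $2\times2$ systems with reflection boundary conditions, both \eqref{T} and \eqref{L} reduce to $|K_{12}K_{21}|\ne1$.

In \cite{KR2} the same authors obtain $C^\infty$-branches for semilinear wave equations with delay. Both \cite{KR1} and \cite{KR2} leave the quasilinear case open. They mention a theorem of Koch on second-order quasilinear systems with Dirichlet conditions, which was stated without proof. Small \emph{forced} periodic solutions of quasilinear systems are constructed in \cite{KRT,KT}. There the period is given and the linearization is invertible. The role of nonresonance conditions for higher regularity is studied in \cite{KR3}.

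Our conditions are two-sided versions of known stability conditions. Let $\rho_0(K)$ be the largest spectral radius of the matrices $e^{i\Theta}K$, and let $\rho_2(K)$ be the infimum of the Euclidean operator norms of $DKD^{-1}$ over positive diagonal $D$. Then $\rho_0(K)<1$ is the Hale--Silkowski criterion \cite{HV}, and it implies \eqref{T}. The inequality $\rho_2(K)<1$ is \eqref{L} with $P>0$. Coron, Bastin and d'Andr\'ea-Novel \cite{CBN} proved that it implies $H^2$-stability for homogeneous quasilinear systems. They also proved that $\rho_0=\rho_2$ for real matrices of size $n\le5$, but not for $n\ge6$. Coron and Nguyen \cite{CN} showed that $\rho_2(K)<1$ does not imply $C^1$-stability.

In robust control, conditions like \eqref{L} are known to be necessary when arbitrary time-varying operators are admitted as perturbations \cite{MT,Sh}, and we use the separation argument of that theory. Our difficulty is that smooth strictly hyperbolic problems provide far fewer perturbations, essentially only changes of the time variable which are $C^\infty$-close to translations. The existence proof follows the classical scheme for quasilinear hyperbolic equations: boundedness in a high norm and contraction in a low norm \cite{Kato}.

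\section{Abstract formulation of \eqref{pde}--\eqref{per}}\label{sec:abs}

In Sections \ref{sec:abs}--\ref{sec:hopf} the assumptions of Theorem \ref{thm:hopf} are in force. Let $H^s$ be the Sobolev space of $2\pi$-periodic functions $w=\sum w_ke^{ikt}$, with squared norm $\sum\max(1,|k|)^{2s}|w_k|^2$. Set
$$
X^s:=L^\infty(0,1;H^s),\qquad Z^s:=\{w\in X^s:\pa_xw\in X^{s-1}\},\qquad Y^s:=X^s\times H^s\times\C.
$$
The norms in $H^s$, $X^s$, $Y^s$ and $X^s\times\R^2$ are all denoted by $\|\cdot\|_s$. A function $w\in Z^s$ is Lipschitz in $x$ with values in $H^{s-1}$. Hence $\|w(x,\cdot)\|_s\le\|w\|_s$ for every $x$, which controls the traces. The embedding $Z^0\subset X^{-1}$ is compact by the Arzel\`a--Ascoli theorem, and $Z^2\subset W^{1,\infty}$. Multiplication by a Lipschitz function is bounded on $H^{-1}$.

For small $\la$ and $u$ put $M:=a^{-1}$, $f:=a^{-1}b$ and $p:=(\la,\om-1)$. Our problem reads
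$$
\Phi(u,p):=\big(\pa_xu+\om M(x,\la,u)\pa_tu+f(x,\la,u),\ u^\inn-r(\la,u^\out)\big)=0.
$$
With $M_0:=M(x,0,0)$ and $B_0:=\pa_uf(x,0,0)$, its linearization is
$$
L_0w:=\pa_u\Phi(0,0)w=(\pa_xw+M_0\pa_tw+B_0w,\ w^\inn-Rw^\out).
$$
Define
$$
\vv:=\Re(v^0e^{it}),\qquad \ell(u):=\frac1\pi\int_0^{2\pi}\!\!\int_0^1u\cdot\overline{v^0}\,e^{-it}\,dx\,dt.
$$
Then $\ell(\vv)=1$, and a time shift by $\varphi$ multiplies $\ell(u)$ by $e^{i\varphi}$. We substitute $u=\eps(\vv+w)$ and write $W:=(w,p)$. The equation to be solved is
\begin{equation}\label{abstract}
\F(W,\eps):=\big(\eps^{-1}\Phi(\eps(\vv+w),p),\ \ell(w)\big)=0.
\end{equation}
Since $\Phi(0,p)=0$, the map $\F$ extends smoothly to $\eps=0$. We have $\F(0,0)=0$ and
$$
\LL_0W:=\pa_W\F(0,0)W=\big(L_0w+\pa_p\pa_u\Phi(0,0)(p,\vv),\ \ell(w)\big).
$$

\section{The linearized problem}\label{sec:lin}

\subsection{Kernel of the linearization}

\begin{lemma}\label{lem:ker}
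There is a complex-valued linear functional $\psi$, which depends only on the first Fourier coefficient of its argument, such that
\begin{equation}\label{psi}
\psi(L_0w)=0,\qquad \psi\big(\pa_p\pa_u\Phi(0,0)(p,\vv)\big)=ip_2-\mu'(0)p_1 .
\end{equation}
The operator $\LL_0$ is injective on $Z^0\times\R^2$.
\end{lemma}

\begin{proof}
Write \eqref{evp} as $\mathcal A(\mu,\la)v=0$, where
$$
\mathcal A(\mu,\la)v:=\big(v'+\mu M(x,\la,0)v+\pa_uf(x,\la,0)v,\ v^\inn-\pa_ur(\la,0)v^\out\big).
$$
The range of $\mathcal A(i,0)$ is the kernel of a functional $\psi_0$. By \eqref{simple} we can normalize $\psi_0$ so that $\psi_0(\pa_\mu\mathcal A(i,0)v^0)=1$. Differentiating the eigenvalue equation gives $\psi_0(\pa_\la\mathcal A(i,0)v^0)=-\mu'(0)$. Let $\psi$ be $2\psi_0$ applied to the first Fourier coefficient. Then $\psi(\pa_u\Phi(0,p)\vv)=\psi_0(\mathcal A(i\om,\la)v^0)$, and \eqref{psi} follows.

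If $\LL_0(w,p)=0$, then $p=0$ by \eqref{psi} and \eqref{trans}. Now \eqref{simple} and \eqref{nonres} give $w=\Re(cv^0e^{it})$, and $c=\ell(w)=0$.
\end{proof}

\subsection{Uniform invertibility}

\begin{defn}
An operator of the form
$$
\LL(w,p)=\LL_0(w,p)+\big(\tilde M\pa_tw+\tilde Bw+\tilde cp,\ \tilde Rw^\out+\tilde dp,\ 0\big),
$$
with real matrix coefficients which are $2\pi$-periodic in $t$, is called \emph{$\de$-admissible} if
$$
\|\tilde M\|_{W^{1,\infty}}+\|(\tilde B,\tilde R,\tilde c,\tilde d)\|_\infty\le\de
$$
and if, in case \eqref{L} fails, $\tilde M$ is independent of $t$. Its domain consists of all $(w,p)\in Z^0\times\R^2$ with $\pa_xw+(M_0+\tilde M)\pa_tw\in X^0$.
\end{defn}

The domain depends on $\tilde M$, so $\LL$ is not a small bounded perturbation of $\LL_0$.

\begin{lemma}\label{lem:inv}
There exist $\de_0,c_0>0$ with $c_0\de_0\le\frac12$ such that every $\de_0$-admissible operator maps its domain bijectively onto $Y^0$ and satisfies $\|W\|_0\le c_0\|\LL W\|_0$.
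\end{lemma}

\begin{proof}
Let $\LL$ be $\de$-admissible with small $\de$. The constants below do not depend on $\LL$. By \eqref{hyp} there is a real matrix function $Q$ such that $D:=Q^{-1}(M_0+\tilde M)Q$ is diagonal, and both $Q-I$ and $D-M_0$ are $O(\de)$ in $W^{1,\infty}$. Split $B_0=B^{\rm d}+B^{\rm o}$ into its diagonal and off-diagonal parts.

\begin{claim}\label{cl:diag}
For $F\in X^0$ and $g\in H^0$ the problem
$$
\pa_xy+D\pa_ty+B^{\rm d}y=F,\qquad y^\inn-Ry^\out=g
$$
has a unique solution $y\in Z^0$, and $\|y\|_0\le C(\|F\|_0+\|g\|_0)$.
\end{claim}

Integration along characteristics determines $y$ from $y^\inn$ and $F$. It reduces the problem to $(I-SK)y^\out=h$, where $\|h\|_0\le C(\|F\|_0+\|g\|_0)$. Here $S=\diag(S_j)$, and $S_j$ is composition with a bi-Lipschitz map $\phi_j$ of the circle with $\phi_j'=1+O(\de)$. We need a uniform bound for $(I-SK)^{-1}$ on $H^0$.

If $\tilde M$ is independent of $t$, then the $\phi_j$ are translations. The bound follows from \eqref{T}, compactness of the torus and Parseval's identity.

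Otherwise \eqref{L} holds. For any unitary operators $U_j$ on the complex space $L^2(0,2\pi)$ and $U=\diag(U_j)$ we have
$$
c\|y\|_0^2\le\langle Py,y\rangle-\langle PUKy,UKy\rangle\le C\|y\|_0\|(I-UK)y\|_0 .
$$
The unitary group is connected in the operator norm, and $I-K$ is invertible. By the method of continuity, all operators $I-UK$ have uniformly bounded inverses. Finally, $U_j:=\sqrt{\phi_j'}\,S_j$ is unitary, and $\|S-U\|=O(\de)$. This proves the claim.

\begin{claim}\label{cl:fred}
The operator $\LL$ is Fredholm of index zero, and
\begin{equation}\label{garding}
\|W\|_0\le C(\|\LL W\|_0+\|W\|_{-1}).
\end{equation}
\end{claim}

The variable $p$ and the functional $\ell$ each contribute two real dimensions. So it suffices to treat the first two components of $\LL(w,0)$. Substitute $w=Qy$ and multiply the differential equation by $Q^{-1}$. We obtain the case $\vartheta=1$ of
$$
\pa_xy+D\pa_ty+B^{\rm d}y+\vartheta(B^{\rm o}y+\mathcal Ey)=F,\qquad y^\inn-Ry^\out+\vartheta\mathcal E'y=g,
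$$
where $\|\mathcal Ey\|_0+\|\mathcal E'y\|_0\le C\de\|y\|_0$. Let $\vartheta\in[0,1]$. By \eqref{hyp} there is a smooth matrix $E(x)$ with $M_0E-EM_0=\vartheta B^{\rm o}$. Put $z:=y+E\pa_t^{-1}y$, where $\pa_t^{-1}$ annihilates the mean value. The equation for $y$ gives
$$
\|\pa_t^{-1}\pa_xy+M_0y\|_0\le C(\|F\|_0+\de\|y\|_0+\|y\|_{-1}).
$$
Up to terms with the same bound, $\pa_xz+D\pa_tz+B^{\rm d}z$ therefore equals $(M_0E-EM_0-\vartheta B^{\rm o})y=0$. The function $z-y$ and its traces are bounded by $C\|y\|_{-1}$. Applying Claim \ref{cl:diag} to $z$ and absorbing the term $C\de\|y\|_0$, we get
$$
\|y\|_0\le C(\|F\|_0+\|g\|_0+\|y\|_{-1}).
$$
These operators have a common domain, which with the graph norm embeds compactly into $X^{-1}$. So they form a continuous family of semi-Fredholm operators, and their index is that for $\vartheta=0$, namely zero. Since $\|y\|_{-1}\le C\|w\|_{-1}$, the claim follows.

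\medskip
By Claim \ref{cl:fred} and Lemma \ref{lem:ker}, $\LL_0$ has a bounded inverse on $Y^0$. The Fourier multiplier $1/\max(1,|k|)$ fixes the modes $k=\pm1$, so it commutes with $\LL_0$. For $W$ in the domain of $\LL$ it follows that
$$
\|W\|_{-1}\le C\|\LL_0W\|_{-1}\le C\|\LL W\|_0+C\de\|W\|_0 .
$$
Inserting this into \eqref{garding} gives the asserted estimate for small $\de$. Surjectivity follows because the index is zero.
\end{proof}

\subsection{Smoothness with respect to $t$}

\begin{lemma}\label{lem:reg}
Let $s\ge3$ be an integer, and let $\LL$ be $\de_0$-admissible with $s\|\pa_t\tilde M\|_\infty\le\de_0$. Suppose that the norms $\|\cdot\|_s$ of $\tilde M,\tilde B,\tilde R,\tilde c,\tilde d$ are at most $C_*$. Then $\LL^{-1}$ maps $Y^\sigma$ into $Z^\sigma\times\R^2$ for $\sigma=1,\dots,s$, with a bound depending only on $s$ and $C_*$.
\end{lemma}

\begin{proof}
Let $\LL W\in Y^\sigma$. By induction we may assume $\|W\|_{\sigma-1}\le C\|\LL W\|_\sigma$. Put $y:=\pa_t^{\sigma-1}w$. By the Leibniz rule, the first two components of $\LL(y,0)$ have the form
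$$
\big(F-(\sigma-1)(\pa_t\tilde M)y,\ g\big),\qquad \|F\|_1+\|g\|_1\le C\|\LL W\|_\sigma .
$$
Indeed, the highest-order products to be estimated are $\pa_t^j\tilde M\,\pa_t^{\sigma+1-j}w$ with $2\le j\le\sigma$, and $\pa_t^j\tilde B\,\pa_t^{\sigma-j}w$ and $\pa_t^j\tilde R\,\pa_t^{\sigma-j}w^\out$ with $1\le j\le\sigma$. If $j<s$, the first factor is bounded. If $j=s=\sigma$, the second factor is bounded, because $w\in X^2$.

For $\tau>0$ let $J_\tau:=(1+\tau\pa_t)^{-1}$ and $\Lambda_\tau:=\pa_tJ_\tau$. Then $\|J_\tau\|\le1$, and every Lipschitz multiplier $c$ satisfies $\Lambda_\tau c-c\Lambda_\tau=J_\tau(\pa_tc)J_\tau$. In particular,
$$
\Lambda_\tau(\tilde M\pa_ty)-\tilde M\pa_t\Lambda_\tau y=J_\tau(\pa_t\tilde M)\Lambda_\tau y.
$$
The commutators with $\tilde B$, $\tilde R$ and $\pa_t\tilde M$ are bounded uniformly in $\tau$, and $|\ell(\Lambda_\tau y)|\le C\|y\|_0$. Hence
$$
\|\LL(\Lambda_\tau y,0)\|_0\le\sigma\|\pa_t\tilde M\|_\infty\|\Lambda_\tau y\|_0+C\|\LL W\|_\sigma .
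$$
Since $c_0\de_0\le\frac12$, Lemma \ref{lem:inv} gives $\|\Lambda_\tau y\|_0\le C\|\LL W\|_\sigma$. Letting $\tau\to0$ yields the bound for $w$ in $X^\sigma$. The differential equation then yields the bound for $\pa_xw$ in $X^{\sigma-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:hopf}}\label{sec:hopf}

\subsection{Local solution of \eqref{abstract}}

Put $\tilde M:=\om M(x,\la,\eps(\vv+w))-M_0$ and $\LL_{W,\eps}W':=\LL_0W'+(\tilde M\pa_tw',0,0)$. For semilinear problems $\tilde M$ is independent of $t$. We have
$$
\F(W,\eps)=\LL_{W,\eps}W-\NN(W,\eps),
$$
where $\NN$ is a superposition operator generated by smooth functions of $x,t,w,w^\out,p,\eps$. It contains no derivatives of $w$, and it satisfies $\NN(0,0)=0$ and $\pa_W\NN(0,0)=0$.

Fix $s\ge3$. Let $\mathcal B$ be the closed ball of small radius $\varrho$ in $Z^s\times\R^2$, and let $|\eps|\le\varrho^2$. For $W\in\mathcal B$, Lemma \ref{lem:reg} applies to $\LL_{W,\eps}$. Hence $\mathcal T(W):=\LL_{W,\eps}^{-1}\NN(W,\eps)$ satisfies
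$$
\|\mathcal T(W)\|_{Z^s\times\R^2}\le C_s\big(|\eps|+\|W\|_s^2\big)\le\varrho .
$$
For $W,W'\in\mathcal B$ we have
$$
\LL_{W,\eps}(\mathcal T(W)-\mathcal T(W'))=\NN(W,\eps)-\NN(W',\eps)-(\LL_{W,\eps}-\LL_{W',\eps})\mathcal T(W').
$$
The norm in $Y^0$ of the right-hand side is at most $C\varrho\|W-W'\|_0$. By Lemma \ref{lem:inv}, $\mathcal T$ is a contraction with respect to $\|\cdot\|_0$. The ball $\mathcal B$ is complete in this norm, by weak$^*$ compactness. So \eqref{abstract} has a unique solution $W(\eps)=(w(\eps),p(\eps))$ in $\mathcal B$, and
\begin{equation}\label{small}
\|W(\eps)\|_{Z^s\times\R^2}\le C_s|\eps| .
\end{equation}
By uniqueness, the solutions obtained for different $s$ agree for small $\eps$. Set $\hat u:=\eps(\vv+w(\eps))$ and $(\hat\la,\hat\om-1):=p(\eps)$. The functions $\hat u$ and $\pa_t\hat u$ are Lipschitz in $(x,t)$, so $\pa_x\hat u$ is continuous by the equation. Since $\ell(\hat u)=\eps$, assertion (i) follows.

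\subsection{Local uniqueness}

Let $(u,p)$ be a solution as in (iii). After a time shift we have $\eps:=\ell(u)\ge0$, and $\eps=O(\de)$. Put $\hat p:=p(\eps)$, $y:=u-\hat u(\eps)$ and $q:=\eps(p-\hat p)$. The mean value theorem gives
$$
\Phi(u,p)-\Phi(\hat u,p)=L_0y+(\tilde M\pa_ty+\tilde By,\ \tilde Ry^\out),\qquad \tilde M=\om M(x,\la,u)-M_0,
$$
with $\tilde B,\tilde R=O(|p|+\|u\|_\infty)$. Moreover, $\pa_p\Phi(0,\cdot)=0$ and $\hat u=\eps(\vv+O(\eps))$ in $C^1$. Therefore
$$
\Phi(\hat u,p)-\Phi(\hat u,\hat p)=\pa_p\pa_u\Phi(0,0)(q,\vv)+(\tilde cq,\tilde dq),\qquad \tilde c,\tilde d=O(|p|+\eps).
$$
Adding these identities gives $\LL(y,q)=0$ for an $O(\de)$-admissible operator $\LL$. By Lemma \ref{lem:inv}, $y=0$ and $q=0$. As $u\ne0$, we get $\eps>0$ and $p=\hat p$. Derivatives of $u$ were needed only to bound $\tilde M$, which does not involve $u$ in the semilinear case. This proves (iii).

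\subsection{Smoothness with respect to $\eps$, $x$ and $t$}

Fix $N\ge1$ and put $s:=2N+3$. By \eqref{small} there is an interval around $\eps=0$ on which $W(\eps)$ is bounded in $Z^s\times\R^2$ and $s\|\pa_t\tilde M\|_\infty\le\de_0$.

For semilinear problems this interval can be chosen independently of $s$. Indeed, $\pa_t\tilde M=0$, and $y:=\pa_t(\vv+w(\eps))$ satisfies $\LL(y,0)=(0,0,i)$. Here $\LL$ is admissible, with $\tilde B=\pa_uf(x,\hat\la,\hat u)-B_0$, $\tilde R=R-\pa_ur(\hat\la,\hat u^\out)$ and $\tilde c=\tilde d=0$. By Lemma \ref{lem:reg}, a bound for $w(\eps)$ in $Z^\sigma$ with $\sigma\ge3$ implies a bound in $Z^{\sigma+1}$.

For $\sigma\ge1$ the map $\F$ is smooth from its domain in $Z^{\sigma+1}\times\R^3$ into $Y^\sigma$. Its derivatives are bounded on bounded sets on which $\|w\|_\infty+|p|+|\eps|$ is small. The operator $\pa_W\F(W(\eps),\eps)$ is admissible, and its coefficients are bounded in $\|\cdot\|_{s-1}$. We seek
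$$
\tilde W(h)=W(\eps)+hW_1+\dots+h^{N-1}W_{N-1}\quad\text{with}\quad\|\F(\tilde W(h),\eps+h)\|_{s-N}\le C|h|^N .
$$
Comparing powers of $h$ expresses $\pa_W\F(W(\eps),\eps)W_k$ in terms of $W_1,\dots,W_{k-1}$. Lemma \ref{lem:reg} gives successively $W_k\in Z^{s-k}\times\R^2$, with bounds uniform in $\eps$.

For small $h$ the mean value theorem gives
$$
\F(W(\eps+h),\eps+h)-\F(\tilde W(h),\eps+h)=\LL\big(W(\eps+h)-\tilde W(h)\big).
$$
Here $\LL$ is admissible, its coefficient $\tilde M$ is the one belonging to $W(\eps+h)$, and its coefficients are bounded in $\|\cdot\|_{s-N}$. By Lemma \ref{lem:reg}, $\|W(\eps+h)-\tilde W(h)\|_{s-N}\le C|h|^N$.

The $N$-th differences of a polynomial of degree $N-1$ vanish. So the $N$-th differences of $W$ with step $h$ are $O(h^N)$ in $\|\cdot\|_{s-N}$, uniformly in $\eps$. Consequently the distributional derivatives $\pa_\eps^kp$ and $\pa_\eps^k\pa_t^jw$ are bounded for $j,k\le N$. The equation expresses $\pa_xw$ smoothly through $x,t,\eps,p,w,\pa_tw$. By induction on the number of $x$-derivatives, all derivatives of $w$ of order at most $N$ are bounded. Hence $w$ and $p$ are $C^{N-1}$-smooth. After decreasing $\eps_0$ once, we obtain the stated $C^3$-smoothness and (iv).

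\subsection{Bifurcation formula}

Write $\hat u=\eps\vv+\frac12\eps^2\mathbf z+O(\eps^3)$ and expand $\Phi(\hat u,p(\eps))=0$ in powers of $\eps$. All derivatives of $\Phi$ below are taken at $(0,0)$. The term $\pa_u^2\Phi(\vv,\vv)$ contains only the modes $0,\pm2$. Applying $\psi$ at order $\eps^2$ therefore gives $p'(0)=0$, by \eqref{psi}. Hence $\mathbf z$ is the unique solution of
$$
L_0\mathbf z=-\pa_u^2\Phi(\vv,\vv),\qquad\ell(\mathbf z)=0 .
$$
Applying $\Re\psi$ at order $\eps^3$ gives
\begin{equation}\label{direction}
\hat\la''(0)=\frac{\Re\psi\big(\pa_u^2\Phi(\vv,\mathbf z)+\frac13\pa_u^3\Phi(\vv,\vv,\vv)\big)}{\Re\mu'(0)} .
\end{equation}
This completes the proof of Theorem \ref{thm:hopf}.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Our examples have unknowns $u=(z,y)$. The pair $y=(y_1,y_2)$ solves a linear problem which carries the critical eigenvalues. It drives a system for $z$ which has no periodic response, or no small one. We write the equations solved for $\pa_xu$; division by the coefficients of $\om\pa_tu_j$ gives the form \eqref{pde}.

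\subsection{A linear oscillator}\label{sec:osc}

Fix $\varrho\in C_c^\infty(0,4\pi)$ with $\sum_{l\in\Z}\varrho(s+2\pi l)=1$. Put $\varrho_1(s):=-\pi^{-1}\varrho(s)\sin s$ and $\varrho_2(s):=-\varrho_1(s-2\pi\iota)$, where $\iota\in\{0,1\}$ will be chosen below. With $T_0:=6\pi$ consider
\begin{equation}\label{osc}
\begin{aligned}
\pa_xy_1+T_0(\om\pa_t-\la)y_1&=2T_0\varrho_1(T_0(1-2x))\,y_2,& y_1(0,t)&=0,\\
\pa_xy_2-T_0(\om\pa_t-\la)y_2&=-2T_0\varrho_2(T_0(2x-1))\,y_1,& y_2(1,t)&=0.
\end{aligned}
\end{equation}
The matrix $K$ of this problem is zero. Let $\nu:=\mu-\la$ and $m_j(\nu):=\int\varrho_j(s)e^{-\nu s}ds$. In the eigenvalue problem, the left boundary condition is equivalent to $y_1(\frac12)=m_1y_2(\frac12)$, and the right one to $y_2(\frac12)=m_2y_1(\frac12)$. So the characteristic function is
$$
\Delta(\nu)=1-m_1(\nu)m_2(\nu)=1+m_1(\nu)^2e^{-2\pi\iota\nu}.
$$
We have $m_1(i)=i$, and $m_1(ik)=0$ for integers $k\ne\pm1$. Hence $\Delta(\pm i)=0$, and $\Delta(ik)=1$ for $k\ne\pm1$. The two choices of $\iota$ give different values of $\Delta'(i)$; we take one with $\Delta'(i)\ne0$. Then \eqref{simple}--\eqref{nonres} hold, with $\mu(\la)=i+\la$.

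The function $\Delta$ tends to one at infinity in vertical strips, and its zeros are isolated. Thus, for $(\la,\om)$ near $(0,1)$, the equation $\Delta(ik\om-\la)=0$ forces $k=\pm1$ and $(\la,\om)=(0,1)$. After a time shift, every nonzero periodic solution with such parameters satisfies
\begin{equation}\label{ysol}
\la=0,\qquad\om=1,\qquad y=\eps\Re(y^0(x)e^{it}),\quad\eps>0,
\end{equation}
where $y^0$ is the eigenfunction with $y^0(\frac12)=(i,1)$.

For $x$ in a small interval $I_0\subset(\frac14,\frac34)$ around $\frac12$, the real-linear map $\zeta\in\C\mapsto\Re(y^0(x)\zeta)\in\R^2$ has an inverse $\zeta(x,y)$. On the solution \eqref{ysol} we have $\zeta(x,y)=\eps e^{it}$. We fix a smooth nondecreasing function $\vartheta$ with $\vartheta(0)=0$, $\vartheta(1)=1$ and $\vartheta'\in C_c^\infty(I_0)$.

\subsection{The semilinear case}\label{sec:semi}

Suppose that $K_*$ violates \eqref{T}, and let $K':=K_*\oplus0$ have size $n+1$. Choose $\Theta$, a vector $\xi$ and an index $l$ with $\xi^*(e^{i\Theta}-K')=0$ and $\xi_l\ne0$.

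We first prepare a coupling which prevents zero from being an eigenvalue. For small $c>0$, the matrix $E:=\diag(c,\dots,c,c^{-n})$ satisfies $\det(I-K'E)\ne0$. Since $\det E=1$, we can write $E=E_q\cdots E_1$, where each $E_\nu-I$ has a single nonzero entry, in an off-diagonal position $(j_\nu,j_\nu')$. Choose disjoint open intervals $I_1,\dots,I_q\subset(\frac34,1)$, numbered from left to right.

By Baire's theorem there is $T=\diag(T_1,\dots,T_{n+1})$, with $T_j>T_0$ and $|T_j-T_{j'}|>4\pi/\min_\nu|I_\nu|$ for $j\ne j'$, such that
\begin{gather}
\det(e^{ikT}-K')\ne0\quad\text{for all }k\in\Z\setminus\{0\},\label{B1}\\
\|e^{ikT}-e^{i\Theta}\|<(k!)^{-2}\quad\text{for infinitely many }k\ge2.\label{B2}
\end{gather}
Indeed, each of these conditions defines a countable intersection of open dense sets. Rescaling $\varrho$, we find $\gamma_\nu\in C_c^\infty(I_\nu)$ such that $\int\gamma_\nu(x)\exp(ik(T_{j_\nu}-T_{j_\nu'})x)\,dx$ equals one for $k=0$ and zero for all other integers $k$. Let $h(\zeta):=\Re(e^\zeta-1-\zeta)$. We add to \eqref{osc} the problem
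$$
\pa_xz+\om T\pa_tz=\sum_\nu\gamma_\nu(x)(E_\nu-I)z+\vartheta'(x)h\big(e^{-iT_lx}\zeta(x,y)\big)e_l,\qquad z(0,t)=K'z(1,t).
$$
The linearization decouples. For $\om=1$, the Fourier coefficients of a solution of the linearized equation for $z$ satisfy $z_0(1)=Ez_0(0)$, and $z_k(1)=e^{-ikT}z_k(0)$ for $k\ne0$. By \eqref{B1} and the choice of $E$, this part has no eigenvalue in $i\Z$. So the coupled problem satisfies all required assumptions, and $v^0$ is a multiple of $(0,y^0)$.

Suppose that there is a solution with $y\ne0$ and $(\la,\om)$ near $(0,1)$. Then \eqref{ysol} gives
$$
(e^{ikT}-K')z_k(1)=\frac{\eps^k}{2\,k!}\,e_l\quad\text{for }k\ge2 .
$$
Multiplying by $\xi^*$ and using \eqref{B2}, we get $\eps^kk!\le C\|z\|_\infty$ for infinitely many $k$. This is impossible. Hence $y=0$, which proves Theorem \ref{thm:sharp}(i).

\subsection{A difference system without small solutions}

Call a map $\tau:\Z^d\to\Z^d$ \emph{triangular} if $\tau(\nn)_i=n_i+m_i(n_1,\dots,n_{i-1})$ with bounded integer-valued functions $m_i$. Such maps are bijective.

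\begin{lemma}\label{lem:growth}
Suppose that a real matrix $K$ violates \eqref{L}, and let $0<\theta<1$. Then there exist $d$, $c>0$ and a finite set of triangular maps of $\Z^d$ with the following property. For every $N\ge1$ one can choose an index $j_0$ and maps $\tau_j^\nu$ from this set such that the recursion
\begin{equation}\label{rec}
\alpha_j^{\nu+1}(\tau_j^\nu\nn)=(K\alpha^\nu(\nn))_j\quad(0\le\nu<N),\qquad\alpha^0=\mathbf 1_{\{0\}}e_{j_0},
\end{equation}
gives $\|\alpha^N\|_\infty\ge c\,\theta^NN^{-d}$.
\end{lemma}

\begin{proof}
The linear space of all matrices $P-K^TPK$ does not meet the open cone of positive definite matrices. Hence it is orthogonal to some positive semidefinite $\Sigma\ne0$. This means $\Sigma_{jj}=(K\Sigma K^T)_{jj}$ for all $j$. Write $\Sigma$ as the Gram matrix of vectors $f_1,\dots,f_n\in\R^k$ with $k\ge2$, and put $f_j':=\sum_lK_{jl}f_l$. Then $|f_j'|=|f_j|$.

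Apply Lemma \ref{lem:group} to the normalizations of the nonzero vectors among the $f_j$ and $f_j'$. We get a finite solvable group $\G$, a linear map $J$, and operators $\bar U_j\in\conv\G$ with $\bar U_jJf_j'=\theta Jf_j$. So $\diag(\bar U_j)K$ has the eigenvalue $\theta$, with eigenvector $(Jf_j)_j$. Its $N$-th power is a convex combination of products
$$
\diag(g_j^{N-1})K\cdots\diag(g_j^0)K,\qquad g_j^\nu\in\G.
$$
One of these products has norm at least $\theta^N$. Regard it as a matrix over the group algebra $\R[\G]$. Since $\G$ acts by isometries, the coefficients in one of its columns, say column $j_0$, have $\ell^1$-norm at least $\theta^N/n$.

Choose a subnormal series $\G=\G_0\supset\dots\supset\G_d=\{1\}$ such that $\G_{i-1}/\G_i$ is cyclic, generated by the class of $s_i$. Put $\pi(\nn):=s_1^{n_1}\cdots s_d^{n_d}$. For $g\in\G_{i-1}$ we can write $gs_i^{n_i}=s_i^{n_i+m}g'$, where $g'\in\G_i$, and where $0\le m<|\G|$ depends only on $g$. Doing this for $i=1,\dots,d$, we find for each $g\in\G$ a triangular map $\tau_g$ with $\pi(\tau_g\nn)=g\pi(\nn)$.

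Take $\tau_j^\nu:=\tau_{g_j^\nu}$. Then $\sum_\nn\alpha^N(\nn)\pi(\nn)$ is the column found above. Hence $\|\alpha^N\|_{\ell^1}\ge\theta^N/n$. The support of $\alpha^N$ has $O(N^d)$ points, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:diff}
Suppose that $K_*$ satisfies \eqref{T} and violates \eqref{L}, and let $l\ge1$. Then there exist functions $\phi_j-{\rm id}$, $w_j-1$, $h_j$ in $C_c^\infty(-1,1)$, with arbitrarily small $C^l$-norms, such that the system
\begin{equation}\label{diff}
\alpha_j(\phi_j(t))=w_j(t)\beta_j(t)+h_j(t),\qquad\beta(t)=K_*\alpha(t),\qquad t\in(-1,1),
\end{equation}
has no solution with $|\alpha_j(t)|\le1$ and $|\beta_j(t)|\le1$ for all $j$ and $t$.
\end{lemma}

\begin{proof}
We begin with a reduction.
\setcounter{claim}{0}
\begin{claim}\label{cl:pivot}
We may assume that $\rho_0(K_*)<1$.
\end{claim}

Write the relation $\beta=K_*\alpha$ as $(\alpha,\beta)\in\mathcal V:=\{(A\xi,B\xi):\xi\in\R^n\}$, initially with $A=I$ and $B=K_*$. We may exchange the names of $\alpha_j$ and $\beta_j$, that is, the $j$-th rows of $A$ and $B$. This replaces $(\phi_j,w_j,h_j)$ by $(\phi_j^{-1},(1/w_j)\circ\phi_j^{-1},-(h_j/w_j)\circ\phi_j^{-1})$, which preserves the support and smallness requirements. Condition \eqref{L} says that some form $\sum P_j(\alpha_j^2-\beta_j^2)$ is positive definite on $\mathcal V$, so it is unaffected as well.

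By \eqref{T}, the polynomial $q(\zeta):=\det(A-\diag(\zeta_j)B)$ has no zeros on the torus. Suppose that it has no zeros with $|\zeta_1|,\dots,|\zeta_{j-1}|\le1$ and $|\zeta_j|=\dots=|\zeta_n|=1$. Write $q=q_0+q_1\zeta_j$. Then $|q_0|\ne|q_1|$ on the connected range of the other variables. The exchange of the $j$-th rows turns $q$ into $-(q_1+q_0\zeta_j)$, so we can arrange $|q_0|>|q_1|$. Then $q$ has no zeros for $|\zeta_j|\le1$ either. After $n$ steps, $q$ has no zeros in the closed polydisc. Hence $\mathcal V$ is the graph of $BA^{-1}$, and $\rho_0(BA^{-1})<1$. This proves the claim.

\medskip
Choose $w_0>1$ as close to one as required, and such that $w_0K_*$ has spectral radius less than one. Apply Lemma \ref{lem:growth} with some $\theta\in(1/w_0,1)$. Fix an integer $C_1$ such that, for large $N$,
\begin{equation}\label{forget}
\|w_0K_*\|^N\,\|(w_0K_*)^{C_1N}\|\le1
\end{equation}
in the operator norm belonging to the maximum norm. Define triangular maps of $\Z^{d+1}$ by
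$$
\tau_j(n_0,\nn):=(n_0+1,\tau_j^{n_0}\nn),
$$
where $\tau_j^{n_0}$ is the identity unless $0\le n_0<N$. Denote their displacement functions by $m_{ji}(n_0,\dots,n_{i-1})$, $0\le i\le d$. These are bounded independently of $N$. Let $\nn^*$ be a point where $\|\alpha^N\|_\infty$ is attained. All points reached from $(N,\nn^*)$ by at most $(C_1+1)N$ of the maps $\tau_j^{-1}$ lie in a box $|n_i|\le C_2N$, with $C_2$ independent of $N$.

We place this box in the real line. Put
$$
\de_{-1}:=1,\quad\de_0:=N^{-2},\quad\de_i:=\de_{i-1}^{\,l+2}\ \ (1\le i\le d),\qquad t(n_0,\dots,n_i):=n_0\de_0+\dots+n_i\de_i,
$$
an empty sum being zero. Let $\chi\in C_c^\infty(-\frac12,\frac12)$ equal one on $[-\frac14,\frac14]$. Define
$$
\phi_j(t):=t+\sum_{i=0}^d\de_i\sum_{|n_0|,\dots,|n_{i-1}|\le C_2N}m_{ji}(n_0,\dots,n_{i-1})\,\chi\Big(\frac{t-t(n_0,\dots,n_{i-1})}{\de_{i-1}}\Big).
$$
For large $N$, the centers in each inner sum are distinct integer multiples of $\de_{i-1}$, so the summands have disjoint supports. Therefore $\|\phi_j-{\rm id}\|_{C^l}\le C\sum_i\de_i\de_{i-1}^{-l}$, which tends to zero as $N\to\infty$. On the box we have $|n_i\de_i+\dots+n_d\de_d|\le\de_{i-1}/4$, and hence
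$$
\phi_j(t(n_0,\nn))=t(\tau_j(n_0,\nn)).
$$
Finally, put $w_j:=1+(w_0-1)\chi$, $h_{j_0}(t):=\de_d^{\,l+1}\chi((t+\de_0)/\de_d)$, and $h_j:=0$ for $j\ne j_0$. On the box, $w_j$ equals $w_0$, and $h_{j_0}$ is nonzero only at the point $(-1,0)$.

Suppose that \eqref{diff} has a solution bounded by one. Use \eqref{diff} to express $\alpha(t(N,\nn^*))$ through the forcing and the values of $\alpha$ on the layer $n_0=-C_1N$. By \eqref{forget}, those values contribute at most one. By Lemma \ref{lem:growth}, the forcing contributes a vector of norm at least
$$
c\,\de_d^{\,l+1}N^{-d}(w_0\theta)^N .
$$
Since $\de_d$ is a fixed power of $N$, this tends to infinity. For large $N$ we have a contradiction.
\end{proof}

\subsection{The quasilinear case}\label{sec:quasi}

Suppose that $K_*$ satisfies \eqref{T} and violates \eqref{L}. For each $l$ choose data $\mathbf d^l=(\phi_j-{\rm id},w_j-1,h_j)_j$ as in Lemma \ref{lem:diff}, with $C^l$-norm at most $2^{-l^2}$. Extend them $2\pi$-periodically. Let $\chi_0\in C_c^\infty(\frac34,3)$ equal one on $[1,2]$. For large $l_0$ put
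$$
\mathbf d(\eps,t):=\sum_{l\ge l_0}\chi_0(2^l\eps)\,\mathbf d^l(t-l\pi).
$$
This function is smooth and vanishes to infinite order at $\eps=0$. Summands whose indices have the same parity have disjoint supports in $\eps$. Summands whose indices have different parity have disjoint supports in $t$. So for \emph{every} small $\eps>0$ there is $l$ with
\begin{equation}\label{arc}
\mathbf d(\eps,t)=\mathbf d^l(t-l\pi)\quad\text{for }|t-l\pi|<1 .
\end{equation}

From now on, $\phi_j,w_j,h_j$ denote the functions given by $\mathbf d(\eps,\cdot)$. Put $T_j:=2\pi(j+3)$. Define $s=s_j(x,\eps,t)$ by $t=s+T_jx+\vartheta(x)(\phi_j(s)-s)$, and consider
\begin{equation}\label{zeq}
\pa_xz_j+\om\big[T_j+\vartheta'(x)(\phi_j(s)-s)\big]\pa_tz_j
=\vartheta'(x)\big[(z_j-\vartheta(x)h_j(s))\log w_j(s)+h_j(s)\big]
\end{equation}
with the boundary condition $z(0,t)=K_*z(1,t)$. The terms containing $\vartheta'$ are smooth, $2\pi$-periodic in $t$, and vanish to infinite order at $\eps=0$. Hence they are smooth functions of $x$, $z$ and $\zeta=\eps e^{it}$. We substitute $\zeta=\zeta(x,y)$ and couple \eqref{zeq} with \eqref{osc}. The result is a smooth autonomous problem with $K=K_*\oplus0$.

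Its linearization decouples into \eqref{osc} and
\begin{equation}\label{free}
\pa_xz_j+\om T_j\pa_tz_j=0,\qquad z(0,t)=K_*z(1,t).
\end{equation}
By \eqref{T}, problem \eqref{free} has no nonzero periodic solution for any $\om$. In particular, the coupled problem satisfies \eqref{simple}--\eqref{nonres}.

Let $(z,y)$ be a solution for which $|\la|+|\om-1|+\|(z,y)\|_\infty$ is small. If $y\ne0$, we may assume \eqref{ysol}. Integration of \eqref{zeq} along characteristics gives
$$
z_j\big(x,s+T_jx+\vartheta(x)(\phi_j(s)-s)\big)=w_j(s)^{\vartheta(x)}z_j(0,s)+\vartheta(x)h_j(s).
$$
Set $x=1$ and use $T_j\in2\pi\Z$. By \eqref{arc}, the functions $\alpha:=z(1,\cdot+l\pi)$ and $\beta:=z(0,\cdot+l\pi)$ solve \eqref{diff} with the data $\mathbf d^l$. This contradicts Lemma \ref{lem:diff}. Hence $y=0$. Then $z$ solves \eqref{free}, so $z=0$. The proof of Theorem \ref{thm:sharp} is complete.

\section{Examples}\label{sec:ex}

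\subsection{A matrix satisfying \eqref{T} but not \eqref{L}}

For $n\le5$ the two conditions are equivalent. This follows from the reduction in the proof of Lemma \ref{lem:diff} and the identity $\rho_0=\rho_2$ of \cite{CBN}. For $n=6$ the gap between $\rho_0$ and $\rho_2$ is known from \cite{CBN}. We give a short example for completeness.

Let $f_j\in\R^3$, $j\in\Z/6\Z$, be unit vectors along the six axes through the vertices of an icosahedron. Then $\sum_jf_jf_j^T=2I$, and $(f_j\cdot f_l)^2=\frac15$ for $j\ne l$. The second property shows that the matrices $f_jf_j^T$ form a basis of the symmetric $3\times3$ matrices. Put
$$
K_{jl}:=\tfrac12\,f_{j+1}\cdot f_l .
$$
We have $\sum_lK_{jl}f_l=f_{j+1}$. So the Gram matrix of the $f_j$ is orthogonal to every matrix $P-K^TPK$, and \eqref{L} fails.

Suppose that $K\alpha=e^{i\Theta}\alpha$ with $\alpha\ne0$. The matrix $K$ is an orthogonal projection followed by a cyclic shift, and $|K\alpha|=|\alpha|$. Hence $\alpha$ lies in the range of that projection. This means $\alpha_j=f_j\cdot\xi$ for some $\xi\in\C^3$, and $(K\alpha)_j=\alpha_{j+1}$. So all numbers $|f_j\cdot\xi|$ are equal. It follows that $\Re(\xi\xi^*)$ is a positive multiple of $I$, although its rank is at most two. This contradiction proves \eqref{T}.

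\subsection{Failure of $C^\infty$-smoothness}

Let $n=1$ and $K_*=\frac12$. Choose data with $w=1$ and, near $t=0$, with $\phi(t)=2^{-1/q}t$ and $h(t)=ct^q$, where $c\ne0$. They are arbitrarily small in any $C^l$-norm if $q$ is large and $c$ is small. Differentiating \eqref{diff} $q$ times at zero would give $c\,q!=0$. So \eqref{diff} has no $C^q$-solution.

With these data, the construction of Section \ref{sec:quasi} gives a quasilinear $3\times3$ problem to which Theorem \ref{thm:hopf} applies. None of its sufficiently small bifurcating solutions is $C^\infty$-smooth. Thus the dependence of $\eps_l$ on $l$ in Theorem \ref{thm:hopf}(iv) cannot be removed. For related effects in nonautonomous problems see \cite{KR3}.

\appendix
\section{A lemma on finite solvable groups}

\begin{lemma}\label{lem:group}
Let $V\subset\R^k$, $k\ge2$, be a finite set of unit vectors, and let $0<\theta<1$. Then there exist a finite set $\Omega$, a solvable group $\G$ of signed permutation matrices acting on $\R^\Omega$, and a linear map $J:\R^k\to\R^\Omega$ such that
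$$
0\ne\theta Jv\in\conv(\G Jw)\quad\text{for all }v,w\in V.
$$
\end{lemma}

Related approximations of spheres by orbits of full symmetric groups are due to Matou\v sek and R\"odl \cite{MR}. Bukh and Karasev \cite{BK} showed that abelian groups cannot be used for them. The proof below borrows two ideas from probability: the Girsanov transformation, here in a discrete form, and the purification of random matrix products known from quantum trajectories \cite{MK}.

\begin{proof}
Fix $\eta>0$ with $\theta e^{2\eta}<1$. Let $\kappa>0$ be small, and put $\rho:=\log(1/\kappa)$ and $N:=\lceil\rho\kappa^{-2}\rceil$. The symbols $O$ and $o$ refer to $\kappa\to0$. Matrices carry the Frobenius scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$.

\emph{The group.} Choose an odd integer $q$ with $4\rho\le q\kappa^3\le5\rho$. Let $\Omega_1:=(\kappa^3\Z/q\kappa^3\Z)^{k\times k}$, whose elements we identify with their representatives closest to zero, and let $\Omega:=\Omega_1^N$. Let $S$ be the group generated by the sign changes of the $k^2$ matrix entries and by one cyclic permutation of all these entries. For uniformly distributed $s\in S$, any matrix $X$ and any quadratic form $Q$ we have
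\begin{equation}\label{avg}
\mathbb E\,sX=0,\qquad\mathbb E\,Q(sX)=k^{-2}|X|^2\tr Q .
\end{equation}
Let $\G$ be generated by all sign changes of coordinates in $\R^\Omega$ and by all permutations of $\Omega$ of the form
$$
(Y_i)_{i\le N}\mapsto(s_iY_i+c_i)_{i\le N},
$$
where $s_i\in S$ and $c_i\in\Omega_1$ may depend on $Y_1,\dots,Y_{i-1}$. This is an iterated wreath product of solvable groups, so it is solvable. Write $F\preceq F'$ if $F\in\conv(\G F')$. This relation is transitive, and it holds whenever $|F|\le|F'|$ pointwise.

Put $\Gamma(X):=\exp(-\frac12\sum_i|X_i|^2)$. Let $\Gamma_0(X):=\Gamma(X)$ if $|X_i|\le\rho$ for all $i$, and $\Gamma_0(X):=0$ otherwise.

\setcounter{claim}{0}
\begin{claim}\label{cl:tail}
We have $\Gamma\preceq(1+o(1))\Gamma_0$.
\end{claim}

Let $\gamma$ and $\gamma_0$ be the factors of $\Gamma$ and $\Gamma_0$ on $\Omega_1$. Since $\gamma_0(0)=1$, we have
$$
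\gamma\le\gamma_0+\sum_{|X|>\rho}\gamma(X)\,\gamma_0(\cdot-X).
$$
The coefficients of the translates on the right add up to at most $1+q^{k^2}e^{-\rho^2/2}=1+o(1/N)$. Taking the $N$-fold tensor power proves the claim.

\medskip
\emph{The map $J$.} For $Y\in\Omega$ put $A_0:=I$ and $A_i:=(I+\kappa Y_i)A_{i-1}$. These matrices are invertible. For $v\in V$ let $\Pi_i^v$ be the orthogonal projection onto the line through $A_{i-1}v$, and let $c_i^v$ be a point of $\Omega_1$ closest to $\kappa\Pi_i^v$. Then $\sigma_v(Y):=(Y_i-c_i^v)_i$ is a permutation in $\G$. Define
$$
W(Y):=\exp\Big(-\sum_i\big(\tfrac12|Y_i|^2+\tfrac12\kappa^2+c_*\kappa^2|Y_i|^2\big)\Big),\qquad
E_v(Y):=\log\frac{W(Y)\,|A_Nv|}{\Gamma(\sigma_vY)},
$$
where $c_*:=k^{-2}(k/2-1)$. Call $Y$ \emph{good} if $|E_v(Y)|\le\eta$ for all $v\in V$. Let $e(Y)$ be a unit left singular vector of $A_N$ for its largest singular value. Set
$$
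Jv(Y):=W(Y)\,(A_Nv)\cdot e(Y)\ \text{ if $Y$ is good},\qquad Jv(Y):=0\ \text{ otherwise}.
$$
This is linear in $v$. For $v\in V$ we have $|Jv|\le e^\eta\,\Gamma\circ\sigma_v$, and therefore
\begin{equation}\label{upper}
Jv\preceq e^\eta\Gamma .
\end{equation}

We need an expansion of the growth of volumes. Let $\Pi$ be the orthogonal projection onto a subspace of dimension $p$, and let $|Y|\le\rho+1$. By the Taylor series of $\frac12\log\det$, the matrix $I+\kappa Y$ multiplies $p$-dimensional volume in this subspace by a factor whose logarithm is
\begin{equation}\label{vol}
\kappa\langle Y,\Pi\rangle+\kappa^2Q_\Pi(Y)+O(\kappa^3\rho^3),\qquad
Q_\Pi(Y):=\tfrac12|Y\Pi|^2-\tfrac14|\Pi(Y+Y^T)\Pi|^2 .
\end{equation}
Here $\tr Q_\Pi=\frac12kp-\frac12p(p+1)$. This equals $k/2-1$ for $p=1$ and $k-3$ for $p=2$.

Now fix $w\in V$ and $X\in\Omega$ with $|X_i|\le\rho$ for all $i$. Let $s_1,\dots,s_N$ be independent and uniformly distributed in $S$, and put $Y:=\sigma_w^{-1}(s_1X_1,\dots,s_NX_N)$. Then
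\begin{equation}\label{Y}
Y_i=s_iX_i+\kappa\Pi_i^w+O(\kappa^3),
\end{equation}
and $A_{i-1}$ depends only on $s_1,\dots,s_{i-1}$. No reduction modulo $q\kappa^3$ occurs in $Y$ or in any $\sigma_vY$. The following two claims hold uniformly in $X$.

\begin{claim}\label{cl:good}
The point $Y$ is good with probability $1-o(1)$.
\end{claim}

Insert \eqref{vol} with $p=1$ into the definition of $E_v$. The terms $\kappa\langle Y_i,\Pi_i^v\rangle$ cancel, and \eqref{Y} gives
$$
E_v(Y)=\kappa^2\sum_i\big(Q_{\Pi_i^v}(s_iX_i)-c_*|X_i|^2\big)+O(N\kappa^3\rho^3).
$$
The remainder is $o(1)$. By \eqref{avg}, the summands are martingale differences, so the main term has mean zero and variance $O(N\kappa^4\rho^4)=o(1)$. As $V$ is finite, Chebyshev's inequality proves the claim.

\begin{claim}\label{cl:pure}
With probability $1-o(1)$ we have $|(A_Nw)\cdot e(Y)|\ge(1-o(1))|A_Nw|$.
\end{claim}

For two distinct coordinate vectors $e_a,e_b$, consider
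$$
D:=\log|A_Ne_a\wedge A_Ne_b|-2\log|A_Nw| .
$$
Let $\Pi_i$ be the orthogonal projection onto the span of $A_{i-1}e_a$ and $A_{i-1}e_b$. By \eqref{vol} and \eqref{Y}, the number $D$ differs by $o(1)$ from the sum over $i$ of
$$
\kappa\langle s_iX_i,\Pi_i-2\Pi_i^w\rangle+\kappa^2\langle\Pi_i^w,\Pi_i-2\Pi_i^w\rangle+\kappa^2(Q_{\Pi_i}-2Q_{\Pi_i^w})(s_iX_i).
$$
We have $\langle\Pi_i^w,\Pi_i-2\Pi_i^w\rangle\le-1$ and $\tr(Q_{\Pi_i}-2Q_{\Pi_i^w})=-1$. By \eqref{avg}, the $i$-th term has conditional mean at most $-\kappa^2(1+k^{-2}|X_i|^2)$ and conditional variance at most $C\kappa^2|X_i|^2$. The number $T:=\kappa^2\sum_i(1+k^{-2}|X_i|^2)$ is not random, and $T\ge\rho$. By Chebyshev's inequality, $D\le-T/2$ with probability at least $1-C/T$.

Let $\varsigma_1\ge\varsigma_2$ be the two largest singular values of $A_N$. With probability $1-o(1)$ we obtain
$$
\varsigma_2^2\le\varsigma_1\varsigma_2\le\sum_{a<b}|A_Ne_a\wedge A_Ne_b|\le k^2e^{-\rho/2}|A_Nw|^2 .
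$$
Since $|A_Nw|^2\le|(A_Nw)\cdot e(Y)|^2+\varsigma_2^2$, the claim follows.

\medskip
Claims \ref{cl:good} and \ref{cl:pure} show that, for all $X\in\Omega$,
$$
\mathbb E\,|Jw|\big(\sigma_w^{-1}(s_1X_1,\dots,s_NX_N)\big)\ge(1-o(1))\,e^{-\eta}\,\Gamma_0(X).
$$
As a function of $X$, the left-hand side belongs to $\conv(\G Jw)$. Hence $Jw\ne0$ and $\Gamma_0\preceq(1+o(1))e^\eta Jw$. Together with \eqref{upper} and Claim \ref{cl:tail}, this gives $Jv\preceq(1+o(1))e^{2\eta}Jw$. For small $\kappa$ we conclude that $\theta Jv\preceq Jw$.
\end{proof}

\end{document}
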